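\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{auxiliarytheorem*}{Auxiliary Theorem}
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PP}{\mathbb{P}}

\title[K-stability of seven families of Fano threefolds]{A short proof of K-stability for seven families of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work with complex projective varieties.}

\begin{document}

\begin{abstract}
Cheltsov, Denisova and Fujita showed that every smooth Fano threefold in the families
\textnumero 2.1, \textnumero 2.2, \textnumero 2.3, \textnumero 2.4, \textnumero 2.6, \textnumero 2.7 is K-stable.
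We give a short proof of their theorem, which also covers the whole family \textnumero 2.5.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

Smooth Fano threefolds form $105$ deformation families, and it is known for each family whether its general member is K-polystable \cite{Book}.
What remains of the Calabi problem is the following.

\begin{problem*}
Decide, in each family, exactly which smooth members are K-polystable.
\end{problem*}

We number the families as in \cite{Book}, where their descriptions can be found.
Let $X$ be a smooth Fano threefold, and let $F$ be a prime divisor on a normal birational model $f\colon\widetilde{X}\to X$.
Write $A_X(F)$ for its log discrepancy, and put
$$
S_X(F)=\frac{1}{(-K_X)^3}\int_0^\infty\vol\big(f^*(-K_X)-uF\big)du,\qquad \beta(F)=A_X(F)-S_X(F).
$$
By the valuative criterion \cite{Fujita,Li}, the threefold $X$ is K-stable if $\beta(F)>0$ for all $F$.
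For a point $P\in X$, the infimum of $A_X(F)/S_X(F)$ over all $F$ whose center contains $P$ is denoted by $\delta_P(X)$.

Using the method of Abban and Zhuang \cite{AZ22}, Cheltsov, Denisova and Fujita solved the problem for six families of Picard rank two \cite{CDF}.
Our purpose is to give a simpler proof of their result.

\begin{maintheorem*}
Every smooth member of the families
\textnumero 2.1, \textnumero 2.2, \textnumero 2.3, \textnumero 2.4, \textnumero 2.6, \textnumero 2.7 is K-stable.
\end{maintheorem*}

They also treated those threefolds in the family \textnumero 2.5 whose fibration into cubic surfaces has no fiber with a singular point of type $\mathbb{D}_5$ or $\mathbb{E}_6$.
Our argument does not need this assumption.

\begin{auxiliarytheorem*}
Every smooth member of the family \textnumero 2.5 is K-stable.
\end{auxiliarytheorem*}

The proof in \cite{CDF} chooses a flag for each kind of point in each family, and computes a two-parameter Zariski decomposition for each flag.
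In the family \textnumero 2.7, one of these decompositions has infinitely many chambers.
We compute no Zariski decomposition on any surface.
The families \textnumero 2.1--\textnumero 2.5 are treated together, with no classification of the singular fibers of their del Pezzo fibrations:
an easy inequality holds at smooth points of fibers, and Nadel vanishing carries it over to the singular points.
For \textnumero 2.6 and \textnumero 2.7, we restrict to a K3 surface of Picard rank two, where the genus formula gives all that is needed.
This leaves finitely many points in the family \textnumero 2.7, and there we count sections on a rational curve.

Much of this builds on the work of Abban and Zhuang.
Lemma~\ref{lemma:adjunction} is their adjunction argument \cite{AZ22}, with one term retained that is usually discarded.
Lemma~\ref{lemma:surface} is a weighted form of their bound by Seshadri constants \cite[Lemma~3.2]{AZ23}; see \cite{CFST} for another weighted form.
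Two further ideas come from their treatment of Picard rank one in \cite[\S~5]{AZ23}.
One is to use a Noether--Lefschetz theorem for anticanonical surfaces through a given point.
The other is to apply Nadel vanishing at an isolated destabilizing point, which also enters the discussion of the family \textnumero 2.5 in \cite{CDF}.
Our Lemma~\ref{lemma:Nadel} is a version of this idea relative to a fibration.
Finally, the surfaces used in Lemmas~\ref{lemma:fiber} and~\ref{lemma:2-7-singular} are the ones chosen in \cite{CDF}, although we use no result of that paper.

The paper is organized as follows.
Section~\ref{section:estimates} contains two general estimates.
Section~\ref{section:2-1} deals with the families \textnumero 2.1--\textnumero 2.5,
and Sections~\ref{section:2-6} and~\ref{section:2-7} deal with the families \textnumero 2.6 and \textnumero 2.7.

\section{Two estimates}
\label{section:estimates}

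Let $w$ be a divisorial valuation on a normal variety, and let $W$ be a finite-dimensional space of sections of a line bundle.
A basis of $W$ is \emph{compatible} with $w$ if each subspace $\{w\geqslant x\}$ is spanned by a part of it.
Such bases maximize the sum of the values of $w$ on a basis, and we denote this maximum by $w(W)$.
It increases with $W$.
Any two valuations admit a common compatible basis \cite[Lemma~3.1]{AZ22}.

For an ample Cartier divisor $N$, define $S(N;w)$ by the formula for $S_X$, with $N$ in place of $-K_X$, and put
$S_k(N;w)=w(H^0(kN))/(kh^0(kN))$.
By \cite[Corollary~3.6]{BJ}, applied on a resolution of singularities,
\begin{equation}
\label{equation:BJ}
\lim_{k\to\infty}S_k(N;w)=S(N;w)\quad\text{and}\quad S_k(N;w)\leqslant\big(1+o(1)\big)S(N;w).
\end{equation}
Here and below, $o(1)$ tends to zero as $k\to\infty$ and \emph{does not depend on $w$}.
We will use \eqref{equation:BJ} to bound sums of the numbers $w(H^0(nN))$ over $n\leqslant k$.
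The terms with small $n$ are negligible, since multiplication by a section bounds them by $w(H^0(n_0N))$ for a fixed large $n_0$.

Let $O$ be a smooth point of a surface.
A \emph{monomial valuation} at $O$ is the weighted order $w$ with $w(x)=a$ and $w(y)=b$,
where $x,y$ are any local analytic coordinates at $O$, and $a\leqslant b$ are coprime positive integers.
The letters $a$ and $b$ always denote these weights. The log discrepancy of $w$ is $a+b$.
For germs of curves $B$, $B^\prime$ without common components, we have
\begin{equation}
\label{equation:local}
a\,\mult_O(B)\leqslant w(B)\leqslant b\,\mult_O(B),\qquad \big(B\cdot B^\prime\big)_O\geqslant\frac{w(B)w(B^\prime)}{ab}.
\end{equation}
The last inequality reduces to the unweighted one by the substitution $(x,y)\mapsto(x^a,y^b)$.
By Varchenko's theorem \cite[Theorem~6.40]{KSC}, the log canonical threshold at $O$ of an effective $\mathbb{Q}$-divisor $D$
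is the infimum of $(a+b)/w(D)$ over all monomial valuations at $O$.

From now on, $X$ is a smooth Fano threefold, $L=-K_X$, and $S_k(F)=S_k(L;\ord_F)$.
For a normal surface $Y\subset X$, let $W^Y_{k,j}$ be the image of the restriction of $H^0(X,kL-jY)$ to $Y$, and put
$$
S_k(W^Y;w)=\frac{1}{kh^0(kL)}\sum_{j\geqslant 0}w\big(W^Y_{k,j}\big).
$$
The denominator here is asymptotic to $k^4L^3/6$.

\begin{lemma}
\label{lemma:adjunction}
Let $O$ be a smooth point of $Y$, and let $\rho>0$.
Suppose that $S_k(W^Y;w)\leqslant(\rho+o(1))(a+b)$ for all monomial valuations $w$ at $O$.
Then every prime divisor $F$ over $X$ whose center contains $O$ satisfies
$$
S_X(F)\leqslant S_X(Y)\,\ord_F(Y)+\rho\big(A_X(F)-\ord_F(Y)\big).
$$
In particular, $\delta_O(X)>1$ if $S_X(Y)<1$ and $\rho<1$.
\end{lemma}

\begin{proof}
Take a basis of $H^0(X,kL)$ compatible with $\ord_F$ and $\ord_Y$, and let $D$ be the sum of its divisors divided by $kh^0(kL)$.
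Then $\ord_F(D)=S_k(F)$ and $D=S_k(Y)Y+\Gamma$, where $\Gamma\vert_Y$ is formed in the same way from bases of the spaces $W^Y_{k,j}$.
So $w(\Gamma\vert_Y)\leqslant S_k(W^Y;w)$ for all $w$.
Fix a rational number $\rho^\prime>\rho$.
For $k\gg 0$, the pair $(Y,\frac{1}{\rho^\prime}\Gamma\vert_Y)$ is log canonical at $O$ by Varchenko's theorem.
By inversion of adjunction, so is $(X,Y+\frac{1}{\rho^\prime}\Gamma)$. Hence
$$
S_k(F)-S_k(Y)\,\ord_F(Y)=\ord_F(\Gamma)\leqslant\rho^\prime\big(A_X(F)-\ord_F(Y)\big).
$$
Let $k\to\infty$ and then $\rho^\prime\to\rho$.
The last assertion follows since $0\leqslant\ord_F(Y)\leqslant A_X(F)$.
\end{proof}

\begin{lemma}
\label{lemma:surface}
Let $N$ be an ample Cartier divisor on a normal surface, and let $w$ be a monomial valuation at a smooth point.
Suppose that $\eta>0$ and $\eta\,w(B)\leqslant b(N\cdot B)$ for every irreducible curve $B$. Then
$$
S(N;w)\leqslant\frac{1}{3}\Big(a\eta+\frac{bN^2}{\eta}\Big).
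$$
\end{lemma}

\begin{proof}
Let $f$ be the weighted blow up that extracts $w$, and let $G$ be its exceptional curve, so that $G^2=-\frac{1}{ab}$.
Put $M_u=f^*(N)-uG$, $\epsilon=a\eta$ and $\tau=bN^2/\eta$.
The divisor $M_\epsilon$ is positive on $G$ and has degree $N\cdot B-\eta\,w(B)/b\geqslant 0$ on the proper transform of $B$.
So it is nef, and $\vol(M_u)=N^2(1-\frac{u^2}{\epsilon\tau})$ for $0\leqslant u\leqslant\epsilon$.
Since $M_u\cdot M_\epsilon=N^2(1-\frac{u}{\tau})$, we have $\epsilon\leqslant\tau$, and $\vol(M_u)=0$ for $u>\tau$.
For $\epsilon<u<\tau$, the Hodge index inequality gives $\vol(M_u)M_\epsilon^2\leqslant(M_u\cdot M_\epsilon)^2$. Therefore
\[
S(N;w)\leqslant\int_0^\epsilon\Big(1-\frac{u^2}{\epsilon\tau}\Big)du+\int_\epsilon^\tau\frac{(1-u/\tau)^2}{1-\epsilon/\tau}du=\frac{\epsilon+\tau}{3}.\qedhere
\]
\end{proof}

\section{Families \textnumero 2.1, \textnumero 2.2, \textnumero 2.3, \textnumero 2.4, \textnumero 2.5}
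\label{section:2-1}

If $X$ is in the family \textnumero 2.1, \textnumero 2.3, \textnumero 2.4 or \textnumero 2.5,
then it is the blow up of a smooth threefold $V$ along a smooth complete intersection $\mathcal{C}$ of two surfaces in $|\mathcal{O}_V(r)|$, where
\begin{itemize}
\item $V$ is a sextic in $\PP(1,1,1,2,3)$ and $r=1$ for \textnumero 2.1;
\item $V$ is a quartic in $\PP(1,1,1,1,2)$ and $r=1$ for \textnumero 2.3;
\item $V=\PP^3$ and $r=3$ for \textnumero 2.4;
\item $V$ is a cubic in $\PP^4$ and $r=1$ for \textnumero 2.5.
\end{itemize}
Let $H$ be the pull back of $\mathcal{O}_V(1)$, and let $E$ be the exceptional surface.
The pencil $|rH-E|$ defines a del Pezzo fibration $\phi\colon X\to\PP^1$.

If $X$ is in the family \textnumero 2.2, it is a double cover of $\PP^1\times\PP^2$ branched in a smooth surface of degree $(2,4)$.
Then we let $\phi$ be the projection to $\PP^1$, let $H$ be the pull back of $\mathcal{O}_{\PP^2}(1)$, and set $E=\varnothing$ and $\frac{1}{r}=0$.

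In all cases, $L\sim H+A$ for a fiber $A$ of $\phi$. Put $d=H^2\cdot A$ and $h=H^3=\frac{d}{r}$, so that $L^3=h+3d$.
The system $|H|$ is free if $d\geqslant 2$, and $|2H|$ is free if $d=1$.

Every fiber $A$ has isolated singularities, and none of them lies in $E$.
For the blow ups, this holds because $E\vert_A\cong\mathcal{C}$ is a smooth ample Cartier divisor on $A$.
For \textnumero 2.2, write $X$ near $A=\{t=0\}$ as $z^2=f_0+tf_1+t^2f_2$ with ternary quartics $f_i$.
As $X$ is smooth, $f_1$ has no zeros on $\mathrm{Sing}(A)$, so this set contains no curve.
Thus, all fibers are normal and irreducible, and their singular points form a finite set $\Xi\subset X\setminus E$.

We need four constants. For $u\in[0,1]$, the divisor $L-uA$ is nef, and its cube is $h+3d(1-u)$.
For $u>1$, it is not pseudoeffective in the family \textnumero 2.2, and in the other families
\begin{equation}
\label{equation:fixed}
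L-uA\sim_{\mathbb{R}}\big(1-r(u-1)\big)H+(u-1)E,
\end{equation}
where the exceptional part $(u-1)E$ is fixed. This gives
$$
s:=S_X(A)=\frac{1}{L^3}\Big(h+\frac{3d}{2}+\frac{h}{4r}\Big).
$$
For the blow ups, put $R=E$ and $\sigma=rS_X(R)$.
For \textnumero 2.2, let $R$ be a general member of $|H|$ and put $\sigma=S_X(R)$.
The divisor $L-uR$ is equivalent to $(1-ru)H+(1+u)A$ or to $(1-u)H+A$, respectively, and is nef as long as it is pseudoeffective.
In both cases, we get $\sigma=(2d+h)/(2L^3)$. Finally, let $\theta=\frac{2}{3}$ if $d\leqslant 2$, let $\theta=1$ if $d=3$, and put
$$
\rho=\frac{3d\theta}{L^3}\Big(1+\frac{1}{4r}\Big),\qquad e=\frac{d}{4r^2L^3}.
$$
The values are as follows.
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Family & $d$ & $L^3$ & $s$ & $\sigma$ & $\rho$ & $e$\\
\hline\hline
\textnumero 2.1 & $1$ & $4$ & $\frac{11}{16}$ & $\frac{3}{8}$ & $\frac{5}{8}$ & $\frac{1}{16}$\\
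\hline
\textnumero 2.2 & $2$ & $6$ & $\frac{1}{2}$ & $\frac{1}{3}$ & $\frac{2}{3}$ & $0$\\
\hline
\textnumero 2.3 & $2$ & $8$ & $\frac{11}{16}$ & $\frac{3}{8}$ & $\frac{5}{8}$ & $\frac{1}{16}$\\
\hline
\textnumero 2.4 & $3$ & $10$ & $\frac{67}{120}$ & $\frac{7}{20}$ & $\frac{39}{40}$ & $\frac{1}{120}$\\
\hline
\textnumero 2.5 & $3$ & $12$ & $\frac{11}{16}$ & $\frac{3}{8}$ & $\frac{15}{16}$ & $\frac{1}{16}$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}
\label{lemma:fiber}
Let $O$ be a smooth point of a fiber $A$, and let $F$ be a prime divisor over $X$ whose center contains $O$. If $O\not\in E$, then
$$
S_X(F)\leqslant s\,\ord_F(A)+\rho\big(A_X(F)-\ord_F(A)\big).
$$
If $O\in E$, the same holds with $\rho+e$ in place of $\rho$.
\end{lemma}

\begin{proof}
Let $w$ be a monomial valuation at $O\in A$.
Put $\eta=1$ if $d\geqslant 2$, and $\eta=\frac{1}{2}$ if $d=1$.
Since $\frac{1}{\eta}H\vert_A$ is ample and free, every irreducible curve $B\subset A$ satisfies $H\cdot B\geqslant\eta\,\mult_O(B)$.
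So \eqref{equation:local} and Lemma~\ref{lemma:surface} give
\begin{equation}
\label{equation:theta}
S\big(H\vert_A;w\big)\leqslant\theta(a+b).
\end{equation}
For $0\leqslant j\leqslant k$, we have $W^A_{k,j}\subset H^0(A,kH)$.
For $i>0$, the space $W^A_{k,k+i}$ is zero unless $i\leqslant\frac{k}{r}$.
In that case, by \eqref{equation:fixed}, it lies in $H^0(A,(k-ri)H)$ multiplied by the equation of $iE\vert_A$.
We sum up using \eqref{equation:BJ} and $h^0(A,nH)\sim dn^2/2$.
As $\int_0^{1/r}(1-ru)^3du=\frac{1}{4r}$ and $\int_0^{1/r}u(1-ru)^2du=\frac{1}{12r^2}$, the result is
$$
S_k(W^A;w)\leqslant\big(1+o(1)\big)\frac{3d}{L^3}\left(\Big(1+\frac{1}{4r}\Big)S\big(H\vert_A;w\big)+\frac{w(E\vert_A)}{12r^2}\right).
$$
Here $w(E\vert_A)\leqslant b$, and $w(E\vert_A)=0$ if $O\not\in E$. Now apply Lemma~\ref{lemma:adjunction}.
\end{proof}

Assume that $X$ is not K-stable. Then $\beta(\mathbf{F})\leqslant 0$ for some prime divisor $\mathbf{F}$ over $X$. Let $Z$ be its center.

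\begin{corollary}
\label{corollary:center}
The center $Z$ is a point of $\Xi$.
\end{corollary}

\begin{proof}
Otherwise $Z$ contains a smooth point $O$ of a fiber $A$.
By Lemma~\ref{lemma:fiber} and the table, $X$ is in the family \textnumero 2.5 and $\ord_{\mathbf{F}}(A)=0$.
Then $Z$ dominates $\PP^1$, so we can choose $O$ such that $A$ is a smooth cubic surface.
Such a surface has $\delta(A)\geqslant\frac{3}{2}$ by \cite[\S~2]{Book}, so \eqref{equation:theta} holds with $\theta=\frac{2}{3}$.
Then Lemma~\ref{lemma:fiber} holds at $O$ with $\rho=\frac{5}{8}$, and gives $\beta(\mathbf{F})>0$.
\end{proof}

Write $Z=\{P\}$, and let $A$ be the fiber through $P$.
Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{O}_{X,P}$, and put $\mu=\ord_{\mathbf{F}}(\mathfrak{m})>0$.
Since $A$ is singular at $P$ and the log canonical threshold of $\mathfrak{m}$ is $3$, we have
\begin{equation}
\label{equation:mu}
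\ord_{\mathbf{F}}(A)\geqslant 2\mu,\qquad A_X(\mathbf{F})\geqslant 3\mu.
\end{equation}

\begin{lemma}
\label{lemma:Nadel}
Let $\lambda$, $\alpha$, $c$ be non-negative rational numbers such that
$$
\lambda\rho<1,\qquad \lambda s+\alpha<1,\qquad \lambda(1-\sigma)+c<1,
$$
and $c=0$ if $d\leqslant 2$. Then $\lambda S_X(\mathbf{F})\leqslant A_X(\mathbf{F})+(1-2\alpha-c)\mu$.
\end{lemma}

\begin{proof}
Take $k\gg 0$. As in the proof of Lemma~\ref{lemma:adjunction}, form $D\sim_{\mathbb{Q}}L$ from a basis of $H^0(X,kL)$
compatible with $\ord_{\mathbf{F}}$ and $\ord_R$, and write $D=S_k(R)R+D^\prime$.
Since $P\not\in R$, we have $\ord_{\mathbf{F}}(D^\prime)=S_k(\mathbf{F})$.
When the class of $D^\prime$ is expressed through $H$ and $A$, the coefficient of $H$ tends to $1-\sigma$.

We claim that $(X,\lambda D^\prime+\alpha A)$ is klt away from $E\cup\Xi$.
Let $F$ be a prime divisor over $X$ whose center contains a point $O\not\in E\cup\Xi$, and let $A_O$ be the fiber through $O$.
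Then $\ord_F(D^\prime)\leqslant S_k(F)$ and $\ord_F(A)\leqslant\ord_F(A_O)\leqslant A_X(F)$.
So \eqref{equation:BJ} and Lemma~\ref{lemma:fiber} give
$$
\ord_F(\lambda D^\prime+\alpha A)\leqslant\big(1+o(1)\big)\max\{\lambda s+\alpha,\lambda\rho\}A_X(F)<A_X(F),
$$
which proves the claim.

If $d=3$, let $M$ be a general member of $|H|$ through $P$. These members have no other base point, because $\mathcal{O}_V(1)$ is very ample and $P\not\in E$.
If $d\leqslant 2$, let $M=0$. Put
$$
\Delta=\lambda D^\prime+\alpha A+cM.
$$
Since $c<1$, the pair $(X,\Delta)$ is klt in a punctured neighborhood of $P$ by Bertini's theorem.
So its multiplier ideal $\mathcal{J}$ is trivial there.

By the third assumption, $H$ has positive coefficient in the class $L-\Delta$. Hence $nA-K_X-\Delta$ is ample for $n\gg 0$,
and $H^1(X,\mathcal{J}\otimes\mathcal{O}_X(nA))=0$ by Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld}.
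It follows that $H^0(X,nA)$ surjects onto $\mathcal{O}_{X,P}/\mathcal{J}_P$.
But these sections come from $\PP^1$, so they are polynomials in a local equation of $A$, and this equation lies in $\mathfrak{m}^2$.
Thus $\mathfrak{m}\subset\mathcal{J}_P+\mathfrak{m}^2$, and $\mathfrak{m}\subset\mathcal{J}_P$ by Nakayama's lemma.
By the definition of $\mathcal{J}$ and \eqref{equation:mu},
$$
\mu\geqslant\ord_{\mathbf{F}}(\mathcal{J})>\ord_{\mathbf{F}}(\Delta)-A_X(\mathbf{F})\geqslant\lambda S_k(\mathbf{F})+(2\alpha+c)\mu-A_X(\mathbf{F}).
$$
It remains to let $k\to\infty$.
\end{proof}

The following triples satisfy the assumptions of Lemma~\ref{lemma:Nadel}.
The last column is its conclusion, combined with $3\mu\leqslant A_X(\mathbf{F})$.
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c||c|l|}
\hline
Family & $(\lambda,\alpha,c)$ & Conclusion\\
\hline\hline
\textnumero 2.1, \textnumero 2.2, \textnumero 2.3 & $(\frac{7}{5},0,0)$ & $S_X(\mathbf{F})\leqslant\frac{20}{21}A_X(\mathbf{F})$\\
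\hline
\textnumero 2.4 & $(1,\frac{2}{5},\frac{1}{3})$ & $S_X(\mathbf{F})\leqslant A_X(\mathbf{F})-\frac{2}{15}\mu$\\
\hline
\textnumero 2.5 & $(\frac{21}{20},\frac{4}{15},\frac{1}{3})$ & $S_X(\mathbf{F})\leqslant\frac{188}{189}A_X(\mathbf{F})$\\
\hline
\end{tabular}
\end{center}
Each line contradicts $\beta(\mathbf{F})\leqslant 0$. We have proved the following, which includes the Auxiliary Theorem.

\begin{corollary}
\label{corollary:2-1}
Every smooth member of the families \textnumero 2.1--\textnumero 2.5 is K-stable.
\end{corollary}

\section{Family \textnumero 2.6}
\label{section:2-6}

We begin with three lemmas on anticanonical K3 surfaces, which will serve again in Section~\ref{section:2-7}.
Fix a point $P$ of a smooth Fano threefold $X$.

\begin{lemma}
\label{lemma:NL}
Suppose that $|L|$ embeds $X$ in $\PP^n$, $n\geqslant 5$, as an intersection of quadrics, and that $X$ contains no surface of degree at most $2$.
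Let $Y$ be a very general member of a general pencil of hyperplane sections through $P$.
Then $Y$ is a smooth K3 surface, and the restriction $\Pic(X)\to\Pic(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda\cong\PP^{n-1}$ be the system of hyperplane sections through $P$.
A general pencil in $\Lambda$ has smooth base locus by Bertini's theorem. We check that it is a Lefschetz pencil.

Let $\Pi$ be the union of $P$ and all lines in $X$ through $P$.
It lies in the intersection of $X$ with its tangent space $\PP^3$ at $P$.
This is a proper subset of $\PP^3$ cut out by quadrics, so $\dim\Pi\leqslant 1$ by assumption.
Hence the hyperplane sections that are singular at a point of $\Pi$ form a set of dimension at most $n-3$, and a general pencil in $\Lambda$ misses it.

A line that meets $X$ in a scheme of length at least $3$ lies in $X$.
So the projection from $P$ is an injective immersion on $X\setminus\Pi$. Let $X^\prime\subset\PP^{n-1}$ be the closure of its image. Then
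$$
I=\big\{(O,D)\in(X\setminus\Pi)\times\Lambda\ \big\vert\ O\in\mathrm{Sing}(D)\big\}
$$
is irreducible of dimension $n-2$, and is birational to the conormal variety of $X^\prime$.
By projective biduality \cite[Chapter~1]{GKZ}, either the image of $I$ in $\Lambda$ has codimension at least two, or $I$ maps birationally onto it.
The fibers of $I\to\Lambda$ are the singular schemes of the surfaces $D\setminus\Pi$.
So the singular scheme of any singular member of a general pencil is one reduced point, that is, a node.

The rest is the usual Noether--Lefschetz argument \cite[\S\S~3.2--3.3]{Voisin}.
We have $H^2(Y,\mathbb{Q})=H^2(X,\mathbb{Q})\oplus H^2_{\mathrm{van}}$, and the monodromy of a Lefschetz pencil acts irreducibly on $H^2_{\mathrm{van}}$.
For very general $Y$, the algebraic classes in $H^2_{\mathrm{van}}$ form an invariant subspace.
It is proper because $h^{2,0}(Y)=1$ and $h^{2,0}(X)=0$, so it is zero.
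Finally, $H^2(Y,\mathbb{Z})/H^2(X,\mathbb{Z})$ is torsion free by the Lefschetz hyperplane theorem.
\end{proof}

In the next two lemmas, $Y$ is any smooth surface in $|L|$ that contains $P$.

\begin{lemma}
\label{lemma:K3}
Suppose that there is $\gamma<\frac{4}{3}$ such that $S(L\vert_Y;w)\leqslant\gamma(a+b)$ for all monomial valuations $w$ at $P\in Y$. Then $\delta_P(X)>1$.
\end{lemma}

\begin{proof}
We have $S_X(Y)=\frac{1}{4}$ and $W^Y_{k,j}\subset H^0(Y,(k-j)L)$. By \eqref{equation:BJ},
$$
S_k(W^Y;w)\leqslant\big(1+o(1)\big)\frac{6}{k^4L^3}\sum_{n=0}^k\frac{n^3L^3}{2}S\big(L\vert_Y;w\big)\leqslant\Big(\frac{3\gamma}{4}+o(1)\Big)(a+b),
$$
so Lemma~\ref{lemma:adjunction} applies.
\end{proof}

Given a monomial valuation $w$ at $P\in Y$ and an irreducible curve $B\subset Y$ through $P$, we write
$$
\ell=L\cdot B,\qquad m=\mult_P(B),\qquad \nu=\frac{w(B)}{b}\leqslant m.
$$
The assumption of Lemma~\ref{lemma:surface} then reads: $\eta\nu\leqslant\ell$ for all such $B$.

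\begin{lemma}
\label{lemma:genus}
One has $m(m-1)\leqslant B^2+2\leqslant\frac{\ell^2}{L^3}+2$.
If $\nu>1$, then also $(\frac{b}{a}\nu-1)(\nu-1)\leqslant B^2+2$.
\end{lemma}

\begin{proof}
We have $B^2+2=2p_a(B)$, so the first assertion follows from the genus formula and the Hodge index theorem.
The Milnor number of $B$ at $P$ is at most twice the contribution of $P$ to $p_a(B)$, hence at most $B^2+2$.
If $f$ is a local equation of $B$, this number is the intersection multiplicity of the partial derivatives $f_x$ and $f_y$.
Since $w(f_x)\geqslant b\nu-a$ and $w(f_y)\geqslant b\nu-b$, the second assertion follows from \eqref{equation:local}.
\end{proof}

Now let $X$ be in the family \textnumero 2.6.
Then $X$ is either a divisor of degree $(2,2)$ in $\PP^2\times\PP^2$ (a Verra threefold),
or a double cover of a smooth divisor $W\subset\PP^2\times\PP^2$ of degree $(1,1)$ branched in an anticanonical surface.
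The pull backs $H_1$ and $H_2$ of lines in the two planes generate $\Pic(X)$, see \cite{MM}, and
$$
L\sim H_1+H_2,\qquad L\cdot H_i^2=2,\qquad L\cdot H_1\cdot H_2=4,\qquad L^3=12.
$$
The system $|L|$ embeds $X$ in $\PP^8$ as the intersection of a quadric with the Segre variety $\PP^2\times\PP^2$ or with the cone over $W\subset\PP^7$.
So $X$ is cut out by quadrics. The degree of every surface in $X$ is divisible by $6$.
Therefore, we can choose $Y$ as in Lemma~\ref{lemma:NL}.

\begin{lemma}
\label{lemma:2-6}
One has $S(L\vert_Y;w)\leqslant\frac{23}{18}(a+b)$ for every monomial valuation $w$ at $P$.
\end{lemma}

\begin{proof}
Let $B\subset Y$ be an irreducible curve through $P$. By Lemma~\ref{lemma:NL}, we have $\ell=6n$ for a positive integer $n$.
Then $m(m-1)\leqslant 3n^2+2<(2n+1)2n$ by Lemma~\ref{lemma:genus}, so $m\leqslant 2n$.
Hence Lemma~\ref{lemma:surface} applies with $\eta=3$, and gives $S(L\vert_Y;w)\leqslant a+\frac{4}{3}b$.
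This suffices if $b\leqslant 5a$.

Suppose that $b>5a$. If $\nu>\frac{9n}{5}$, then Lemma~\ref{lemma:genus} gives
$$
3n^2+2>(9n-1)\Big(\frac{9n}{5}-1\Big)\geqslant\frac{32n^2}{5},
$$
which is false. So we can take $\eta=\frac{10}{3}$, and obtain $S(L\vert_Y;w)\leqslant\frac{10}{9}a+\frac{6}{5}b<\frac{23}{18}(a+b)$.
\end{proof}

By Lemma~\ref{lemma:K3}, we get $\delta_P(X)>1$ for every point $P\in X$.

\begin{corollary}
\label{corollary:2-6}
Every smooth member of the family \textnumero 2.6 is K-stable.
\end{corollary}

\section{Family \textnumero 2.7}
\label{section:2-7}

A threefold $X$ in this family is the blow up $\pi\colon X\to Q$ of a smooth quadric $Q\subset\PP^4$ along a smooth curve $\mathcal{C}$ cut out on $Q$ by two quadrics.
Let $H$ be the pull back of the hyperplane class, let $E$ be the exceptional surface, and let $\phi\colon X\to\PP^1$ be given by $|2H-E|$.
As in Section~\ref{section:2-1}, the fibers of $\phi$ are normal, irreducible, and smooth along $E$.

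Fix $P\in X$, and let $A$ be the fiber through $P$. The classes $H$ and $A$ generate $\Pic(X)$, and
$$
L\sim H+A,\qquad H^3=2,\qquad H^2\cdot A=4,\qquad L^3=14.
$$

\begin{lemma}
\label{lemma:2-7-smooth}
If $A$ is smooth at $P$, then $\delta_P(X)>1$.
\end{lemma}

\begin{proof}
The threefold $X$ is a complete intersection of divisors of degrees $(0,2)$ and $(1,2)$ in $\PP^1\times\PP^4$, and $L$ has degree $(1,1)$.
So $X\subset\PP^9$ is cut out by quadrics.
If $G\sim pH+qA$ is a surface, then $4p=H\cdot A\cdot G\geqslant 0$.
Its degree $L^2\cdot G=H^2\cdot G+8p$ is at least $8$ if $p>0$, and equals $4q$ if $p=0$.
Thus, we can choose $Y$ as in Lemma~\ref{lemma:NL}. By generality, the curve $A\cap Y$ is smooth at $P$.

Let $B\sim(pH+qA)\vert_Y$ be an irreducible curve through $P$. Then
$$
4p=A\cdot B\geqslant 0,\qquad \ell=10p+4q,\qquad B^2=2p(\ell-7p)\geqslant-2.
$$
If $p=0$, then $B\subset A\cap Y$ and $\ell=4q$.
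If $p=1$ and $\ell<14$, then $(\ell,B^2)$ is $(6,-2)$ or $(10,6)$, and $B$ is smooth in the former case.
If $p\geqslant 2$, then $\ell\geqslant 7p$. So there are three possibilities:
\begin{enumerate}
\item $m=1$ and $\ell\geqslant 4$;
\item $\ell=10$ and $B^2=6$;
\item $\ell\geqslant 14$.
\end{enumerate}
Let $w$ be a monomial valuation at $P\in Y$. We use Lemma~\ref{lemma:genus} twice.

First, $\frac{16}{5}m\leqslant\ell$. This is clear in case (1), and $m\leqslant 3$ in case (2).
In case (3), we may assume that $m\geqslant 5$, and we have $\ell^2\geqslant 14(m^2-m-2)$.
This gives $\ell\geqslant 16$ if $m=5$, and $\ell^2\geqslant\frac{98}{9}m^2>(\frac{16}{5}m)^2$ if $m\geqslant 6$.
So, if $b\leqslant 2a$, Lemma~\ref{lemma:surface} with $\eta=\frac{16}{5}$ yields
$$
S\big(L\vert_Y;w\big)\leqslant\frac{16}{15}a+\frac{35}{24}b\leqslant\frac{239}{180}(a+b).
$$

Second, if $b>2a$, then $\frac{18}{5}\nu\leqslant\ell$. Again, this is clear in case (1). Suppose that $\nu>\frac{5\ell}{18}$.
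In case (2), we get $(2\nu-1)(\nu-1)>\frac{656}{81}>8=B^2+2$. In case (3), we have $\nu>3$, so
$$
(2\nu-1)(\nu-1)>\frac{10}{9}\nu^2>\frac{\ell^2}{12}>\frac{\ell^2}{14}+2.
$$
Both contradict Lemma~\ref{lemma:genus}. So, if $b>2a$, Lemma~\ref{lemma:surface} with $\eta=\frac{18}{5}$ yields
$$
S\big(L\vert_Y;w\big)\leqslant\frac{6}{5}a+\frac{35}{27}b<\frac{239}{180}(a+b).
$$
Since $\frac{239}{180}<\frac{4}{3}$, we conclude by Lemma~\ref{lemma:K3}.
\end{proof}

\begin{lemma}
\label{lemma:2-7-singular}
If $A$ is singular at $P$, then $\delta_P(X)>1$.
\end{lemma}

\begin{proof}
We have $P\not\in E$. Let $T$ be a general member of $|H|$ through $P$.
It is the blow up of the smooth quadric surface $\pi(T)$ at the eight points of $\pi(T)\cap\mathcal{C}$.
The divisor $L-uT$ is not pseudoeffective for $u>1$, so $S_X(T)<1$.

Put $C=A\vert_T$. The lines in $Q$ through $\pi(P)$ sweep out a quadric surface, so the quartic surface $\pi(A)\cong A$ is not a cone with vertex $\pi(P)$.
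By Bertini's theorem, $C$ is irreducible and reduced.
It has arithmetic genus one and is singular at $P$. Hence its normalization is $\PP^1$, and $P$ is a node or an ordinary cusp.
In particular, its log canonical threshold at $P$ is at least $\frac{5}{6}$.
Let $w$ be a monomial valuation at $P\in T$, and put $\kappa=w(C)$. Then
\begin{equation}
\label{equation:kappa}
2a\leqslant\kappa\leqslant\frac{6}{5}(a+b).
\end{equation}

The non-zero spaces $W^T_{k,k-p}$ have $0\leqslant p\leqslant k$, and lie in $H^0(T,pH+kC)$.
Choose a basis of the latter space compatible with $w$ and $\ord_C$, and consider those of its elements that vanish along $C$ to order exactly $j$.
Divide them by the equation of $jC$.
If $j>k$, divide them also by the equation of $(j-k)E\vert_T$, which is a fixed part of
$$
pH\vert_T-(j-k)C\sim\big(p-2(j-k)\big)H\vert_T+(j-k)E\vert_T.
$$
This lowers $w$ by $j\kappa$. We obtain sections $g_1,g_2,\ldots$ whose pull backs to the normalization of $C$
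are linearly independent sections of $\mathcal{O}_{\PP^1}(n)$, where
$$
n=4p-8\max\{j-k,0\}.
$$
Order them so that $w(g_1)\geqslant w(g_2)\geqslant\cdots$.
By \eqref{equation:local}, on each branch $C^\prime$ of $C$ at $P$, all of $g_1,\ldots,g_i$ vanish to order at least $w(C^\prime)w(g_i)/(ab)$.
The numbers $w(C^\prime)$ add up to $\kappa$, so
$$
i\leqslant n+1-\frac{\kappa\,w(g_i)}{ab}.
$$
Thus, our elements contribute at most $j\kappa(n+1)+\frac{ab}{\kappa}\cdot\frac{n(n+1)}{2}$ to the sum of the values of $w$ on the basis.
Now sum over $p=kt$ and $j=kv$. With $n(t,v)=4t-8\max\{v-1,0\}$, we get
\begin{align*}
S_k(W^T;w)&\leqslant\big(1+o(1)\big)\frac{3}{7}\int_0^1\int_0^{1+t/2}\Big(\kappa v\,n(t,v)+\frac{ab}{2\kappa}n(t,v)^2\Big)dvdt\\
&=\big(1+o(1)\big)\Big(\frac{33\kappa}{56}+\frac{9ab}{7\kappa}\Big).
\end{align*}
The last bracket is convex in $\kappa$, so it is enough to bound it at the two ends of \eqref{equation:kappa}. Its values there are
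$$
\frac{33a+18b}{28}\leqslant\frac{51}{56}(a+b)\qquad\text{and}\qquad\frac{99(a+b)}{140}+\frac{15ab}{14(a+b)}\leqslant\frac{39}{40}(a+b).
$$
Hence Lemma~\ref{lemma:adjunction} applies to $T$ with $\rho=\frac{39}{40}$.
\end{proof}

\begin{corollary}
\label{corollary:2-7}
Every smooth member of the family \textnumero 2.7 is K-stable.
\end{corollary}

Corollaries~\ref{corollary:2-1}, \ref{corollary:2-6} and \ref{corollary:2-7} together prove the Main Theorem.

\begin{thebibliography}{99}

\bibitem{AZ22}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), arXiv:2003.13788.

\bibitem{AZ23}
H.~Abban, Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), arXiv:2101.09246.

\bibitem{Book}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan,
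\emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023.

\bibitem{BJ}
H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), arXiv:1706.04548.

\bibitem{CFST}
L.~Campo, K.~Fujita, T.~Sano, L.~Tasin, \emph{K-stability of Fano weighted hypersurfaces via plt flags and convex geometry}, preprint, arXiv:2601.02974.

\bibitem{CDF}
I.~Cheltsov, E.~Denisova, K.~Fujita, \emph{K-stable smooth Fano threefolds of Picard rank two}, Forum Math. Sigma \textbf{12} (2024), arXiv:2210.14770.

\bibitem{Fujita}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem{GKZ}
I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{KSC}
J.~Koll\'ar, K.~Smith, A.~Corti, \emph{Rational and nearly rational varieties}, Cambridge University Press, 2004.

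\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Li}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{MM}
S.~Mori, S.~Mukai, \emph{On Fano 3-folds with $B_2\geqslant 2$}, Adv. Stud. Pure Math. \textbf{1} (1983), 101--129.

\bibitem{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
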